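\documentclass[aps,preprint,amsmath,amssymb]{revtex4-1}

\begin{document}
\title{\Large {\bf How strongly can leptoquarks manifest themselves in ultra-high energy neutrino interactions?}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sum rule is derived that relates the cross section for leptoquark production in neutrino--nucleon scattering to the leptoquark masses and decay widths. It holds for any number of leptoquarks with any quantum numbers and needs no extrapolation of parton densities to small $x$. The same sum fixes the number of leptoquarks produced by an $E^{-2}$ neutrino flux. At tree level it also forces a minimum dilepton yield at the LHC, which cannot be removed by interference among leptoquarks, gauge bosons and dimension-six contact terms. No expansion in the inverse masses is made. With published ATLAS counts and a simple acceptance model, all leptoquarks above 3~TeV together give fewer than 0.11 $\nu_e$ and 0.17 $\nu_\mu$ events on $u$ and $d$ quarks per gigaton-year, for $E^2\Phi\le10^{-8}$~GeV\,cm$^{-2}$\,s$^{-1}$\,sr$^{-1}$. In these channels no spectrum starting above about 1.3~TeV can reproduce the ultra-high energy cross section.
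\end{abstract}

\maketitle

\section{Introduction}

Some integrals of a cross section can be found without knowing which states are excited. The Thomas--Reiche--Kuhn sum rule fixes the integrated photoabsorption of an atom by the number of its electrons. The Baldin sum rule expresses the photoabsorption of a nucleon, weighted with the inverse square of the energy, through its polarizabilities. The second weight is of special interest for neutrino astronomy, where $E^{-2}$ is the benchmark shape of the flux.

The present paper applies this idea to the excitation of leptoquarks by ultra-high energy (UHE) neutrinos. Alikhanov~\cite{alikhanov} proposed that the UHE neutrino--nucleon cross section can be described by a leptoquark of the Buchm\"uller--R\"uckl--Wyler (BRW) type~\cite{brw}. By matching two power laws he obtained the mass $1353\pm230$~GeV and a width of order 100~GeV. We replace this matching by relations valid for arbitrary parton distribution functions (PDFs) and an arbitrary spectrum. We then bound the number of neutrino interactions that the whole spectrum can account for. The main result is the inequality~(\ref{main}).

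Leptoquark signals in neutrino telescopes have been calculated in many specific models~\cite{doncheski,cornet,anchordoqui,becirevic,huang}. The closest studies are those of Kirk, Okawa and Wu~\cite{kirk}, who find that telescopes will not compete with colliders for two scalars coupled to $\nu_\tau$, and of Bai, Xie and Zhou~\cite{bai}, who find a reach somewhat below that of the LHC for one scalar coupled to $\nu_\mu$. Both treat one multiplet at a time. Indirect limits obtained in this way cannot simply be added, since different leptoquarks enter the dimension-six operators with opposite signs (see~\cite{remmen} for the general sum rules).

Our argument builds on three known ideas. Goldberg and Weiler~\cite{goldberg} connected the UHE cross section with the low-energy elastic amplitude by a dispersion relation. The $s^2$ term of a forward amplitude is a sum of positive contributions~\cite{adams}. The corresponding dimension-eight operators generate higher angular moments in Drell--Yan production~\cite{alioli}, and Li {\it et al.}~\cite{li} used this to project cancellation-free limits for the high-luminosity LHC within effective field theory. What is new here, to our knowledge, is an inequality that remains valid for masses below the dilepton mass, and its conversion into a bound on event numbers in neutrino telescopes.

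Searches for pair production exclude scalar leptoquarks below 1.8 (1.7)~TeV if they always decay into an electron (muon) and a quark~\cite{atlaspair}. Searches for resonant production~\cite{atlasres,cmsres} go further at large couplings, reaching 3.4~TeV for a unit electron--$d$ quark coupling~\cite{atlasres}. These limits depend on the decay modes and end at a finite mass. The bound below does not involve branching fractions and includes arbitrarily heavy states.

\section{UHE neutrino--nucleon scattering in the Standard Model}

We consider an isoscalar nucleon of mass $m_N$ and put $s=2m_NE$. For $10^7\le E/\text{GeV}\le10^{12}$, the total cross section used in~\cite{alikhanov}, averaged over neutrinos and antineutrinos, is~\cite{gandhi}
\begin{equation}
\sigma_{SM}=7.8\times10^{-36}\,(E/\text{GeV})^{\lambda_0}~\text{cm}^2,\qquad\lambda_0=0.363.\label{power}
\end{equation}
We shall need its integral
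\begin{equation}
\int_{10^7\,\text{GeV}}^{10^{12}\,\text{GeV}}\frac{dE}{E^2}\,\sigma_{SM}=4.25\times10^{-40}~\text{cm}^2\,\text{GeV}^{-1}.\label{ism}
\end{equation}

The exponent $\lambda_0$ is known to reflect the small-$x$ rise of the quark densities~\cite{mckay,dicus}. In the variables $Q^2$ and $y=Q^2/(xs)$, the leading-order charged current cross section reads
\begin{equation}
\sigma_{CC}=\frac{G_F^2M_W^2}{\pi}\int_0^\infty\frac{M_W^2\,dQ^2}{(Q^2+M_W^2)^2}\int_0^1\frac{dy}{y}\Big[xq(x,Q^2)+(1-y)^2x\bar q(x,Q^2)\Big]_{x=Q^2/(ys)},
\end{equation}
where the densities vanish for $x\ge1$. The energy enters only through $x$. Differentiating under the integral sign gives
\begin{equation}
\frac{d\ln\sigma_{CC}}{d\ln s}=\big\langle\lambda(x,Q^2)\big\rangle,\qquad\lambda=-\frac{\partial\ln(xq)}{\partial\ln x},\label{slope}
\end{equation}
where the average is over Standard Model events and $q$ is the density of the struck parton. The neutral current behaves in the same way.

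The mass in~\cite{alikhanov} was defined by $\lambda(M^2)=\lambda_0$. By~(\ref{slope}), this condition only locates a scale at which the slope of the densities equals its own average. It does not signal a pole. Information on masses and widths has to come from other properties of the cross section.

\section{A sum rule for UHE neutrino--nucleon scattering through leptoquarks}

Fix the lepton flavor $l$. A channel $c$ is specified by a quark flavor $q$ and a chirality, so that $c=u_L,u_R,d_L,d_R,\dots$ Let the index $i$ run over any finite set of color-triplet leptoquarks with masses $M_i$ and spins $J_i$. Each of them couples $\nu_l$ either to the quark $c$ or to its antiparticle. Denote the partial width into this pair by $\Gamma_{ic}$ and put
\begin{equation}
\kappa_{ic}=16\pi(2J_i+1)\frac{\Gamma_{ic}}{M_i}\ge0 .
\end{equation}
For a BRW leptoquark with vertex coupling $g_{LQ}$, one has $\kappa=g_{LQ}^2$ for a scalar and $\kappa=2g_{LQ}^2$ for a vector.

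As in~\cite{alikhanov}, we count on-shell production at leading order, in the narrow width approximation and with massless fermions. The Breit--Wigner cross section on an unpolarized parton is then
\begin{equation}
\hat\sigma_{ic}=\frac{\pi}{2}\,\kappa_{ic}\,\delta(xs-M_i^2).\label{bw}
\end{equation}
By CPT, the antineutrino has the same cross section on the conjugate parton. The average over $\nu_l$ and $\bar\nu_l$, summed over all decay modes, is therefore
\begin{equation}
\sigma_{LQ}(E)=\frac{\pi}{4s}\sum_{i,c}\kappa_{ic}\,(q+\bar q)(M_i^2/s,\,M_i^2).\label{slq}
\end{equation}

Multiply~(\ref{slq}) by $E^{-k}$ and integrate, substituting $x=M_i^2/s$ in each term. Since $s^{-k-1}|ds|=M_i^{-2k}x^{k-1}|dx|$, the result is
\begin{equation}
I_k\equiv\int_0^\infty\frac{dE}{E^k}\,\sigma_{LQ}=\frac{\pi}{4}(2m_N)^{k-1}\sum_{i,c}\frac{\kappa_{ic}}{M_i^{2k}}\,X_q^{(k)}(M_i),\label{moments}
\end{equation}
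where $X_q^{(k)}(Q)=\int_0^1dx\,x^{k-1}(q+\bar q)(x,Q^2)$. For $k=2$ the nucleon enters only through the momentum fractions $X_q\equiv X_q^{(2)}$:
\begin{equation}
I_2=\frac{\pi m_N}{2}\,C,\qquad C\equiv\sum_{i,c}\frac{\kappa_{ic}X_q(M_i)}{M_i^4}.\label{sumrule}
\end{equation}
Numerically, $I_2=5.74\times10^{-40}\,(C\cdot\text{TeV}^4)$~cm$^2$\,GeV$^{-1}$.

The momentum fractions are well known. At 2~GeV, quarks and antiquarks carry in total $\Sigma_0\simeq0.59$, with $X_u^0=X_d^0\simeq0.27$ and at most about $0.04$ for each heavier flavor~\cite{ct18}. Leading-order evolution with five flavors gives
\begin{equation}
X_q(Q)=\frac{3}{31}+\frac15\Big(\Sigma_0-\frac{15}{31}\Big)\eta^{62/69}+\Big(X_q^0-\frac{\Sigma_0}{5}\Big)\eta^{32/69},\qquad\eta=\frac{\alpha_s(Q)}{\alpha_s(2~\text{GeV})}.\label{evol}
\end{equation}
At 1~TeV, $\eta\simeq0.30$ and $X_u=X_d\simeq0.19$, and both fractions decrease at higher scales. We use $X_{u,d}\le0.20$ for $Q\ge1$~TeV.

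\subsection{The leptoquark mass}

Consider one leptoquark coupled to first generation quarks. The $u$ and $d$ moments of an isoscalar target coincide, so the ratio of two of the relations~(\ref{moments}) gives
\begin{equation}
\frac{M^2}{\bar x(M)}=2m_N\frac{I_2}{I_3},\qquad\bar x=\frac{X_u^{(3)}}{X_u^{(2)}}.\label{mass}
\end{equation}
This determines the mass from the resonant cross section, whatever the spin, charge, chirality and coupling, and whatever the shape of the PDFs. For several leptoquarks the left-hand side is replaced by its mean with the positive weights $\kappa_{ic}X_u^{(3)}(M_i)/M_i^6$.

If a power law $E^{\lambda_0}$ above an energy $E_0$ is inserted in~(\ref{mass}), one finds $I_2/I_3=E_0(2-\lambda_0)/(1-\lambda_0)$. The resulting mass is set by the energy at which one chooses to begin the matching. The power law~(\ref{power}) by itself thus predicts no mass.

\subsection{The leptoquark decay widths}

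Suppose that leptoquarks reproduce~(\ref{power}) over its range of validity. Since $\sigma_{LQ}\ge0$ outside that range, (\ref{ism}) and~(\ref{sumrule}) require
\begin{equation}
C=16\pi\sum_{i,c}(2J_i+1)\frac{\Gamma_{ic}X_q(M_i)}{M_i^5}\ge0.74~\text{TeV}^{-4}.\label{need}
\end{equation}
This is a necessary condition on every spectrum. For example, the vector leptoquark of~\cite{alikhanov} has $M=1353$~GeV and equal widths into $\nu\bar u$ and $\nu\bar c$. By~(\ref{evol}) the up and charm fractions add up to less than 0.27, so each width must exceed 82~GeV. The estimate in~\cite{alikhanov} is $70.5\pm44.6$~GeV.

\subsection{The number of leptoquark events}

Let the direction-averaged fluxes of $\nu_l$ and of $\bar\nu_l$ at a detector each be at most $\Phi_0/(2E^2)$ above the production threshold. The expected number of leptoquarks produced on $N_T$ nucleons during a time $T$ then satisfies ${\cal N}\le4\pi N_TT\Phi_0I_2$, with equality if the fluxes equal this envelope. For one gigaton ($N_T=6.02\times10^{38}$) and one year,
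\begin{equation}
{\cal N}\le1.37\,(C\cdot\text{TeV}^4)\,\frac{\Phi_0}{10^{-8}~\text{GeV\,cm}^{-2}\,\text{s}^{-1}\,\text{sr}^{-1}}.\label{events}
\end{equation}
If the effective target mass depends on energy, $N_T\Phi_0$ is replaced by the maximum of this product over energy.

The reference value of $\Phi_0$ lies above the IceCube power-law fit~\cite{icecube} at all energies beyond $5.3\times10^5$~GeV, the threshold for $M=1$~TeV. The flux inferred from the KM3NeT event~\cite{km3net} is 5.8 times the reference value. For comparison, (\ref{ism}) corresponds to 1.0 Standard Model interactions above $10^7$~GeV per gigaton-year at the reference flux.

\section{Constraining potential of the LHC for leptoquarks}

Limits on contact interactions do not bound $C$. Take the BRW multiplets $R_2$ and $\tilde V_2$, both coupled to the lepton doublet and $u_R$, with equal $M$ and $\kappa$. Their tree-level dimension-six operators cancel, as~(\ref{amp}) below shows, while their contributions to $C$ add. We now show that dilepton production nevertheless bounds $C$.

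\subsection{The crossed amplitude}

We work at tree level and make two assumptions.

(i) The leptoquarks form mass-degenerate $SU(2)_L$ multiplets with invariant couplings, and quark mixing is neglected. An isospin rotation by $\pi$ then maps the channel $\nu_lc$ onto a channel $l_Lc'$ with the same masses and the same summed $\kappa$ at each mass. Here $c'=c$ for right-handed quarks, and $c'$ is the doublet partner of $c$ for left-handed ones. This also covers states that decay only into neutrinos, because their isospin partners couple to charged leptons.

To state the second assumption, consider elastic $l_Lc'$ scattering with squared momentum transfer $t$. Of the two crossed channels $l_Lc'$ and $l_L\bar c'$, one has angular momentum projection 0 on the collision axis and the other has projection $\pm1$. Call their squared energies $s_0$ and $s_1$, so that $s_0+s_1+t=0$. The helicity amplitude is ${\cal M}=s_0f$, where the factor $s_0$ comes from the external spinors.

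(ii) At fixed $t$, the function $f$ is bounded as $|s_0|\to\infty$. This holds automatically for all BRW leptoquarks, for $\gamma$, $Z$ and $Z'$ exchange, and for dimension-six contact terms. For leptoquarks of higher spin it is a restriction. It forbids, for instance, an independent spin-2 exchange in the dilepton channel.

Near a leptoquark pole in the channel $h=0,1$, unitarity and angular momentum conservation give
\begin{equation}
{\cal M}\simeq\frac{\kappa_{ic}M_i^2\,d^{J_i}_{hh}(\theta)}{M_i^2-s_h},\qquad\cos\theta=1+\frac{2t}{M_i^2}.
\end{equation}
The optical theorem and the average over the parton helicity reproduce~(\ref{bw}). In terms of Legendre and Jacobi polynomials, $d^J_{00}=P_J(\cos\theta)$ and $d^J_{11}=\frac12(1+\cos\theta)P^{(0,2)}_{J-1}(\cos\theta)$. On a pole in $s_1$ one has $\frac12(1+\cos\theta)=-s_0/M_i^2$. By (ii), the rational function $f$ equals the sum of its pole terms plus a term independent of $s_0$:
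\begin{equation}
f=A(t)+\sum_{i:\,h=0}\frac{\kappa_{ic}\,r_i(t)}{M_i^2-s_0}-\sum_{i:\,h=1}\frac{\kappa_{ic}\,r_i(t)}{M_i^2-s_1}.\label{amp}
\end{equation}
Here $r_i$ is $P_{J_i}$ or $P^{(0,2)}_{J_i-1}$, evaluated at $1+2t/M_i^2$. These polynomials equal 1 at argument 1 and have all their zeros in $(-1,1)$. Hence $r_i(t)\ge1$ for $t\ge0$, and $r_i=1$ for BRW leptoquarks. The function $A(t)$ contains the Standard Model amplitude. We allow it to be an arbitrary complex function.

In the process $c'\bar c'\to l^+l^-$, the variable $t>0$ is the squared dilepton mass, while $s_0=-tz$ and $s_1=-t(1-z)$. Here $z=(1\pm\cos\theta^*)/2$, with $\theta^*$ the scattering angle and the sign fixed by the chirality. Writing $F=tf$, each such helicity amplitude contributes
\begin{equation}
\frac{d\hat\sigma}{dz}=\frac{z^2|F|^2}{192\pi t}\label{dy}
\end{equation}
to the spin- and color-averaged cross section. From~(\ref{amp}),
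\begin{equation}
-\frac{\partial F}{\partial z}=\sum_{i:\,h=0}\frac{\kappa_{ic}\,r_i\,t^2}{(M_i^2+tz)^2}+\sum_{i:\,h=1}\frac{\kappa_{ic}\,r_i\,t^2}{(M_i^2+t(1-z))^2}.\label{mono}
\end{equation}
The unknown $A(t)$ has dropped out, and all leptoquarks enter with the same sign. Interference can therefore make $F$ vanish at one angle at most.

\subsection{The minimum dilepton yield}

Let $0\le\epsilon(z)\le1$ be an angular acceptance and put $w(z)=3z^2\epsilon(z)$. Denote by $\bar z$ the mean of $z$ with the weight $w$, and define
\begin{equation}
\Delta=\int_0^1(z-\bar z)^2w\,dz,\qquad\rho(z)=\frac1\Delta\int_z^1(z'-\bar z)\,w(z')\,dz'.
\end{equation}
The function $\rho$ vanishes at $z=0$ and $z=1$, is nondecreasing below $\bar z$ and is nonincreasing above it. Hence $\rho\ge0$. Exchanging the order of integration gives $\int_0^1\rho\,dz=1$, so $\rho$ is a probability density. Let $\zeta$ be the larger of the means of $z$ and $1-z$ with this density.

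The Cauchy--Schwarz inequality and an integration by parts give
\begin{equation}
\int_0^1|F|^2w\,dz\ge\frac1\Delta\left|\int_0^1(z-\bar z)Fw\,dz\right|^2=\Delta\left|\int_0^1\rho\,\frac{\partial F}{\partial z}\,dz\right|^2 .
\end{equation}
Each term in~(\ref{mono}) is positive and convex in $z$. By Jensen's inequality and $r_i\ge1$,
\begin{equation}
\int_0^1|F|^2w\,dz\ge\Delta\,D_c(t)^2,\qquad D_c(t)=\sum_i\frac{\kappa_{ic}\,t^2}{(M_i^2+\zeta t)^2}.\label{lemma}
\end{equation}
This holds for all values of $t/M_i^2$. For full acceptance, $\rho=20z^3(1-z)$, $\Delta=3/80$ and $\zeta=2/3$. The constant $\Delta$ is the best possible: for $M_i^2\gg t$ the function $F$ becomes linear in $z$, and equality is approached when $A$ is chosen so that $F(\bar z)=0$.

Now consider a dilepton mass bin with lower edge $\sqrt{t_0}$. Suppose that the detection probability is an angle-independent factor times a function lying between $\epsilon(z)$ and 1. Collect this factor, the $q\bar q$ luminosity and $1/(576\pi t)$ into a weight $W_q(t)\ge0$. Different flavors and helicities add incoherently, and $D_c(t)$ increases with $t$. By~(\ref{dy}) and~(\ref{lemma}), the expected total number of events in the bin obeys
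\begin{equation}
n\ge\Delta\sum_cD_c(t_0)^2\int W_{q'}\,dt,
\end{equation}
where $q'$ is the flavor of $c'$.

The last integral can be eliminated in favor of the Standard Model yield $B_q$ from $q\bar q$ annihilation in the same bin. For $t\gg M_Z^2$, each of the four Standard Model helicity amplitudes has $|F|=2|g^2T_3^lT_3^q+g'^2Y^lY^q|$. Let $K_q$ be the sum of their squares. Then $B_q\le K_q\int W_q\,dt$, and
\begin{equation}
n\ge\Delta\sum_c\frac{B_{q'}}{K_{q'}}\,D_c(t_0)^2.\label{yield}
\end{equation}

Finally, choose any set of channels and any mass $M_0$. Let $C(M_0)$ be the part of $C$ due to these channels and to the states with $M_i\ge M_0$. Let $\hat X_q$ be an upper bound on $X_q(Q)$ for $Q\ge M_0$. The identity
\begin{equation}
\frac1{M_i^4}=\left(\frac1{t_0}+\frac{\zeta}{M_i^2}\right)^2\frac{t_0^2}{(M_i^2+\zeta t_0)^2}
\end{equation}
gives $C(M_0)\le(1/t_0+\zeta/M_0^2)^2\sum_c\hat X_qD_c(t_0)$. Applying the Cauchy--Schwarz inequality to the sum over channels and using~(\ref{yield}), we arrive at
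\begin{equation}
\boxed{\;C(M_0)\le\left(\frac1{t_0}+\frac{\zeta}{M_0^2}\right)^2\left[\frac n\Delta\sum_c\frac{\hat X_q^2K_{q'}}{B_{q'}}\right]^{1/2}.\;}\label{main}
\end{equation}
Together with~(\ref{events}), this bounds an event count in a neutrino telescope by an event count at the LHC. The number of leptoquarks, their spins, couplings and branching fractions do not appear. States lighter than $M_0$ may be present, since they only increase $D_c$.

\subsection{Numerical estimates}

ATLAS~\cite{atlasci} has counted dileptons in 139~fb$^{-1}$ at 13~TeV. We take the signal region with the higher threshold for each lepton flavor. For $2.77<m_{ee}/\text{TeV}<6$ there are 2 events, with $3.1\pm1.1$ expected. For $2.57<m_{\mu\mu}/\text{TeV}<6$ there is 1 event, with $1.4\pm0.9$ expected. Without any background subtraction, the 95\% Poisson limits are $n\le6.30$ and $n\le4.74$.

We evaluate~(\ref{main}) for $c=u_L,u_R,d_L,d_R$ with three further inputs.

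First, we take $\epsilon=1$ for $|\cos\theta^*|\le0.9$ and $\epsilon=0$ otherwise, and neglect the mass resolution. In this angular range both leptons have pseudorapidity below 2.5 in magnitude whenever the pair rapidity is below 1 in magnitude. The moments of $w$ are $w_j=3(0.95^{j+3}-0.05^{j+3})/(j+3)$, so that
\begin{equation}
\Delta=w_2-\frac{w_1^2}{w_0}=0.02896,\qquad\zeta=\frac{w_3-w_2w_1/w_0}{2\Delta}=0.634 .
\end{equation}

Second, we identify the total Standard Model yield $B$ with the central ATLAS expectation, which is extrapolated from data at lower masses.

Third, we assume $B_u\ge0.7B$ and $B_d\ge0.1B$. With $g^2=0.425$ and $g'^2=0.128$ one has $K_u\le0.093$ and $K_d\le0.048$, and $K_d/K_u=0.51$. The assumption therefore holds if the ratio of the $d\bar d$ and $u\bar u$ luminosities is anywhere between 0.25 and 0.65 and other sources supply at most 5\% of $B$.

The sum in~(\ref{main}) is then at most $2(0.20)^2(0.093/0.7+0.048/0.1)/B=0.049/B$. In TeV units, for $M_0\ge1$,
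\begin{equation}
C_e(M_0)\le1.86\left(0.130+\frac{0.634}{M_0^2}\right)^2,\qquad C_\mu(M_0)\le2.40\left(0.151+\frac{0.634}{M_0^2}\right)^2.\label{numbers}
\end{equation}
Table~\ref{tab} lists these limits and the event numbers that follow from~(\ref{events}).

\begin{table}[h]
\caption{Upper limits on $C$ and on the number of leptoquarks produced per gigaton-year at the reference flux. All states with $M_i\ge M_0$ excited on $u$ and $d$ quarks and antiquarks are summed. Reproducing~(\ref{power}) requires $C\ge0.74$~TeV$^{-4}$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$M_0$ (TeV)&$C_e$ (TeV$^{-4}$)&${\cal N}_e$&$C_\mu$ (TeV$^{-4}$)&${\cal N}_\mu$\\
\hline
1.353&0.43&0.58&0.60&0.82\\
2&0.16&0.22&0.24&0.32\\
3&0.075&0.11&0.12&0.17\\
5&0.046&0.062&0.075&0.11\\
\end{tabular}
\end{ruledtabular}
\end{table}

For $M_0\ge1.3$~TeV both limits~(\ref{numbers}) contradict~(\ref{need}). The inequality can also be read in the other direction. One $\nu_e$-induced event per gigaton-year from states above 3~TeV, at the reference flux, would imply a dielectron yield of at least about 600 in a bin where ATLAS has seen two.

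The inequality~(\ref{main}) is derived under the stated assumptions. The numbers are estimates that also rest on the three inputs above and neglect radiative corrections, so they do not replace an experimental analysis. They scale as $B^{-1/2}$. Lowering $B$ by its quoted uncertainty raises them by 24\% for electrons and 67\% for muons, and moves the mass at which they contradict~(\ref{need}) to about 1.2 and 1.5~TeV, respectively.

Three limitations of scope should be noted. For a single leptoquark with specified couplings, dedicated searches are more restrictive. The inequality also applies to $\nu_\tau$ and to heavier quarks, but we have not evaluated it there, and it is empty for the channel $\nu b_L$, whose partner is the top quark. Lastly, it counts produced leptoquarks and does not bound their virtual exchange in neutrino scattering.

\section{Conclusions}

The agreement between the exponents of the UHE cross section and of the quark densities is an identity of the Standard Model and does not imply a leptoquark at 1353~GeV. The relations between a resonant cross section and the masses and widths are given instead by the moments~(\ref{moments}), for any quantum numbers and any PDFs.

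The second moment counts the leptoquarks produced by an $E^{-2}$ flux. Under crossing, every leptoquark that contributes to it tilts the Drell--Yan amplitude in the same direction. This leads to the bound~(\ref{main}), which extends the comparison of neutrino telescopes with the LHC from individual models to whole spectra with arbitrary interference.

For electron and muon neutrinos on first generation quarks, existing data indicate that no spectrum starting above about 1.3~TeV reproduces the UHE cross section. All states above 3~TeV together yield at most about one event of each flavor in six gigaton-years at the reference flux. A larger resonant signal in these channels would require lighter states, a larger flux, or a failure of the tree-level description or of assumptions (i) and (ii).

\end{document}
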